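\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Extremal Transitions Connect All Batyrev-Borisov Threefolds of Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every Calabi-Yau threefold defined by a nef partition with two parts is joined to the quintic by extremal transitions and flops of smooth projective Calabi-Yau threefolds. There is no restriction on the fundamental group, and the ambient toric variety need not be Gorenstein. The proof reduces the problem to toric hypersurfaces without classifying five-dimensional polytopes.
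\end{abstract}

\section{Introduction}

Two smooth projective Calabi-Yau threefolds are related by an extremal transition if one of them degenerates to a normal variety of which the other is a crepant resolution. We will say that two threefolds are \emph{joined} if they are related by a chain of extremal transitions, flops and deformations. The projective form of Reid's fantasy \cite{reid,rossi} asks whether all Calabi-Yau threefolds are joined.

The classical evidence comes from finite lists. Complete intersections in products of projective spaces were connected by Green and H\"ubsch \cite{GH} (see also \cite{wang}), and hypersurfaces in weighted projective spaces in \cite{acjm,web}. Kreuzer and Skarke \cite{ks} found by computer that the four-dimensional reflexive polytopes are connected under inclusion. Fredrickson \cite{fred} showed that an inclusion need not give a toric extremal transition between Batyrev's resolutions \cite{Ba}, and in \cite{fred2} that it does once more general fans are allowed. A recent account of these classes is \cite{agnt}.

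The next class consists of the complete intersections of codimension two constructed by Batyrev and Borisov \cite{BB}. Their connectedness was raised, and checked in examples, in \cite{web}. They come from five-dimensional reflexive polytopes, which have not been classified. Our main result is:

\begin{thm}\label{main}
Every Batyrev-Borisov Calabi-Yau threefold of codimension two is joined to the quintic. More generally, let $B=B_1\sqcup B_2$ be admissible in the sense defined below, with $X(B)$ a Calabi-Yau threefold. Then $X(B)$ is birational to a smooth projective Calabi-Yau threefold which is joined to the quintic.
\end{thm}

This includes threefolds that are not simply connected, such as the free $\Z_3$ quotient of an intersection of two cubics.

The proof has to leave the class of nef partitions, so we first show that the larger class of admissible sets still produces smooth threefolds. This is an analogue of a theorem of Skarke \cite{skarke} on hypersurfaces. We then find several ways to eliminate an equation. A minimal example to which none of them applies must be of hypergeometric type or have a fibration with a multiple fiber, and we rule out both possibilities. The only computer result used is that of \cite{ks}. We do not settle the case of three or more equations.

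\subsection{Basic definitions and notation}

Let $r$ be $1$ or $2$, let $M$ and $N$ be dual lattices of rank $r+3$, and let $T$ be the torus with character lattice $M$. Let $B\subseteq N\setminus 0$ be a finite set which positively spans $N_\R$, partitioned into $r$ nonempty \emph{parts} $B_i$. Put
\begin{gather*}
A_i=\{a\in M \mid \langle a,b\rangle\geq-\delta_{ij}\ \hbox{for all}\ j\ \hbox{and}\ b\in B_j\},\\
\varphi_i(v)=-\min\langle A_i,v\rangle,\qquad \varphi=\textstyle\sum\varphi_i .
\end{gather*}
We call $B$ \emph{admissible} if $A=\bigcup A_i$ positively spans $M_\R$, or equivalently if $\varphi\geq1$ on $N\setminus0$. Nef partitions are examples, and closely related data are studied in \cite{acg}.

An \emph{$i$-ray} is a vector $v\in N$ with $\varphi(v)=\varphi_i(v)=1$. Adding an $i$-ray to $B_i$ does not change $A$, so we do this freely. A positively spanning subset of an admissible set is admissible. For real $\lambda_b\geq0$ write $\lambda(B_i)=\sum_{b\in B_i}\lambda_b$. If $v=\sum\lambda_bb$ lies in $N$, then
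\begin{equation}\label{floor}
\varphi_i(v)\leq\fl{\lambda(B_i)}.
\end{equation}

Let $P$ be a projective simplicial toric variety whose fan is generated by $B$. We use the same letter for an element of $B$ and its Cox variable, and write $\sim$ for equality in $\Cl(P)$. Let $\Pi_i$ be the product of the variables in $B_i$. Points of $A_i$ correspond to monomials equivalent to $\Pi_i$. Let $F_i$ be a general combination of these monomials, let $f_i=F_i/\Pi_i$, and let $X(B)\subseteq P$ be the common zero locus of the $F_i$.

A Calabi-Yau threefold is a connected normal projective threefold with canonical singularities, $K\sim0$ and $H^1(\mathcal O)=0$.

\section{Extremal transitions from nested sets}

\begin{lemma}\label{tame}
Let $B$ positively span $N_\R$, let $f_i$ be any Laurent polynomials supported in $A_i$, and let $\omega$ be the invariant volume form of $T$ divided by $\prod f_i$. Suppose that on some smooth projective model of $T$ the polar divisor of $\omega$ is a reduced simple normal crossing divisor $\sum E_i$. Suppose that at the generic point of each stratum the model is isomorphic to $T$, with $f_i$ a local equation of $E_i$.

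Then $B$ is admissible. The scheme $X\subseteq P$ defined by the $\Pi_if_i$ is the closure of $X\cap T$, and is normal of pure dimension three, with canonical singularities and $K_X\sim0$.
\end{lemma}

\begin{proof}
The order of $\omega$ along the toric divisor of a primitive vector $v$ is $-1-\sum\min\langle\mathrm{supp} f_i,v\rangle$. No toric divisor is a pole, so $\varphi\geq1$.

On $P$ the divisor of $\omega$ is $-\sum H_i$, where $H_i=\{\Pi_if_i=0\}$. The pair $(P,\sum H_i)$ is log canonical, and its log canonical centers are the images of the strata. An intersection of such centers is a union of such centers \cite[Theorem 9.1]{fujino}. So every component of $X$ comes from $\bigcap E_i$.

In an orbifold chart of $P$, the preimage of $X$ is therefore a reduced complete intersection. Its dualizing sheaf is generated by the residue of $\omega$, which is regular on a resolution. By Kempf's criterion the preimage is normal with canonical singularities. The residue is invariant, so the assertions descend to $X$.
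\end{proof}

The hypothesis holds for general $f_i$ whose supports contain $0$ and together positively span $M_\R$. Indeed, we may use a toric resolution on which their linear systems are base point free. For $r=2$ it is inherited by the residue of $\omega$ along $E_2$, whose only pole is $E_1\cap E_2$.

From now on we assume that $X(B)$ is a Calabi-Yau threefold. This is preserved in all the families below, since $h^i(\mathcal O)$ is constant in a flat family with rational singularities.

\begin{prop}\label{smooth}
If $B$ is admissible, then $X(B)$ is birational to a smooth projective Calabi-Yau threefold.
\end{prop}

\begin{proof}
For $r=1$ the convex hull of $A$ is reflexive \cite{skarke}, and \cite{Ba} applies. Let $r=2$ and add all rays to $B$. We show that $X=X(B)$ is smooth.

On a toric resolution, the divisor of $v$ cuts out divisors of discrepancy $\varphi(v)-1$ over $X$. These meet its open orbit, so they are not exceptional when $\varphi(v)=1$. Thus $X$ is terminal and Gorenstein. Its singularities are isolated hypersurface double points and have simply connected links. The orbifold charts are \'etale over $X$ in codimension one, hence \'etale, so $X$ lies in the smooth locus of $P$.

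Suppose $X$ has a singular point. Then $W=p_1F_1+p_2F_2$, regarded as a hypersurface in a toric $\PP^1$-bundle over $P$, has an isolated singular point with Hessian of corank at most three. Let $t\in(\mathbb C^*)^s$ be coordinates on its torus orbit. By Bertini's theorem $W$ vanishes on the orbit. In the normal coordinates it has a linear part $\sum\eta_kl_k(t)$, with all $l_k\neq0$. The $l_k$ are general and have an isolated common zero. So there are exactly $s$ of them, and their Newton polytopes contain linearly independent primitive segments.

Call the other $6-2s$ normal coordinates $z_j$. Call the monomials $z^\alpha t^\beta$ of $W$ \emph{core monomials}. They have $|\alpha|\geq2$.

The exponent of any Cox variable (including $p_1,p_2$) in a Laurent monomial $z^\alpha t^\beta$ of the class of $W$ has the form $w\cdot\alpha+\langle\tau,\beta\rangle-c$. The monomial occurs in $W$ exactly when all these exponents are nonnegative. Every variable has exponent one in $p_1\Pi_1\cdot p_2\Pi_2$. Dividing by one term of each $\eta_kl_k$ gives
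\begin{equation}\label{red}
\textstyle\sum w_j-(2-s)c\ \leq\ 1+\min\langle\tau,Q\rangle,
\end{equation}
where $Q$ is a fixed lattice translate of the sum of the segments.

{\bf Claim.} Suppose $w\cdot\alpha\geq c$ for all core monomials. If $c=0$ then $\sum w_j\geq0$. If $w$ and $c\geq1$ are integral, then $\sum w_j>(2-s)c+1$.

Let $J=\{i\mid w_i\leq0\}$, or $J=\{i\mid w_i<0\}$ if $c=0$. No core monomial is supported on $J$. For $I\subseteq J$, at least $|I|$ indices $j\notin J$ occur in core monomials $z_jz^\alpha t^\beta$ with $\alpha$ supported on $I$. Otherwise the singular locus would have positive dimension in the $(z_I,t)$-space. By Hall's theorem each $i\in J$ is matched with its own $j$, through such a monomial containing $z_i$. Then $w_i+w_j\geq c$, which proves the first statement.

For the second, replace each pair $(w_i,w_j)$ by $(0,c)$, and give each $\eta_k$ weight $c$. All monomials of $W$ still have weight at least $c$. If the inequality failed, weight minus $c$ would be a nonnegative function on the monomials whose values at $p_1\Pi_1$ and $p_2\Pi_2$ have sum at most one. It would then be the exponent of some $p_i$, or of a ray lying in the cone of our point. Such a ray is a generator of that cone. But all these exponents have $c\leq0$ or $\tau\neq0$. This proves the claim.

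The claim excludes $s=3$. If $s=0$, it shows with (\ref{red}) that every variable has $c\leq0$. Then $W$ has a constant term, which is absurd.

{\bf The case $s=1$.} No monomial $t^\beta$ occurs in $W$, and variables with $\tau=0$ have $c\leq 0$. After multiplying $W$ by a power of $t$, there are therefore triples $(w,\tau,c)$ and $(w',-\tau',c')$ with $\tau,\tau'>0$, $c\geq1$ and $c'\geq1-\tau'$. Put $w''=\tau'w+\tau w'$, $c''=\tau'c+\tau c'$ and $e=\tau+\tau'-\tau\tau'$. With $Q=[\pi,\pi+1]$ we get
$$\textstyle\sum w''_j-c''\leq e\leq c''.$$
If $\tau=1$ or $\tau'=1$, then $e=1$, contradicting the claim. This uses only that the triples satisfy (\ref{red}) and are nonnegative on core monomials.

Otherwise $e\leq0$, and $c''\leq0$ by the claim. By its first statement, $(1,1,1,1)$ is a nonnegative combination of core exponents, with total coefficient at most two. So $\sum w_j''\geq2c''$, and equality holds throughout. In particular $c=1$ and $\sum w_j=2+\tau\pi$. The triple $(\lceil w/\tau\rceil,1,1)$ is nonnegative on core monomials, so it is enough to show $\sum\lceil w_j/\tau\rceil\leq2+\pi$.

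If $e<0$, the exponents in the combination are quadratic and have $w\cdot\alpha\equiv1$ mod $\tau$. Rounding up adds exactly $(\tau-1)/\tau$ to each, which gives the bound. If $e=0$, then $\tau=\tau'=2$, and the bound holds unless all $w_j$ are odd. By symmetry we may assume that all $w'_j$ are odd too. Then $w''$ is positive on every quadratic core monomial. Since $\sum w''_j=0$, the matching in the claim would produce a quadratic monomial of weight zero, unless $w''=0$. So there are no quadratic core monomials, and the corank is at least four. This is a contradiction.

{\bf The case $s=2$.} The claim, applied to $w=(0,1)$ and $(1,0)$, gives core monomials $z_1^kt^{\beta_1}$ and $z_2^lt^{\beta_2}$. If one exponent, say $k$, is even, let $\alpha=0$. If both are odd, let $\alpha=(1,0)$. Then $(1,1)+\alpha=\mu_1(k,0)+\mu_2(0,l)$ with $\mu_i>0$ and $\mu_1+\mu_2\leq1$. For each variable $b$ let $g_b(\beta)$ be its exponent in $z^\alpha t^\beta$. We will find a lattice point where all $g_b\geq0$, contradicting the fact that core monomials have degree at least two.

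Consider a minimal relation $\sum n_b\tau_b=0$ with coprime positive integers $n_b$. Put $(w'',c'')=\sum n_b(w_b,c_b)$ and $E=\sum n_b(1+\min\langle\tau_b,Q\rangle)$. Choose integers $k_b$ with $\sum n_bk_b=1$. The region where all $\langle\tau_b,\beta\rangle>k_b-1$ has no lattice points, so it contains no translate of $Q$. This says that $E\leq1$. By (\ref{red}) and the claim, $c''\leq0$. Hence
$$E+w''\cdot\alpha-c''\geq(\mu_1+\mu_2-1)c''\geq0 .$$
By Farkas' lemma there is a translate $Q'$ of $Q$ on which all $g_b\geq-1$.

Call $b$ \emph{sharp} if $g_b$ attains $-1$ on $Q'$. For a relation among sharp variables the left side above is zero, so none of them occurs in $z_1^kt^{\beta_1}$. For these variables $g_b(\beta_1)=w\cdot\alpha-kw_1$ is even. Choose a small vector $\zeta$ on which their $\tau_b$ vanish, and on which $\tau_b$ is positive for all other sharp variables.

The parallelogram $Q'+\zeta$ contains a lattice point $\beta$ such that $\beta-\beta_1$ is twice a lattice vector plus a sum of edges along which $\beta$ is interior. To find it, choose the coordinate along the second edge modulo the first, and then along the first. At each step the available interval contains either two consecutive lattice points, or a single interior one, in which case the edge generates the rank one lattice concerned.

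If $g_b(\beta)<0$, then $b$ is sharp, and $\tau_b$ vanishes on $\zeta$ and on the edges along which $\beta$ is interior. So $-1=g_b(\beta)\equiv g_b(\beta_1)\equiv0$ mod $2$, which is impossible.
\end{proof}

All $\mathbb Q$-factorial terminal Calabi-Yau models of $X(B)$ are then smooth and related by flops \cite{kollar}. Now we can prove:

\begin{thm}\label{trans}
Suppose $B$ and $B'$ are admissible, and $X(B')$ is birational to a member $X_0$ of the family of $B$ as in Lemma \ref{tame}. Then some smooth models of $X(B)$ and $X(B')$ are related by an extremal transition. In particular this holds if $B\subseteq B'$.
\end{thm}

\begin{proof}
Deform $X_0$ to the general member over a curve. This family of complete intersections is flat. By inversion of adjunction the total space is canonical, and forms a plt pair with $X_0$. After a finite base change, take a $\mathbb Q$-factorial terminalization \cite{bchm} whose general fiber is $\mathbb Q$-factorial. That fiber is smooth. No crepant divisor lies over $X_0$, so the central fiber is a Calabi-Yau threefold birational to $X_0$. Its own $\mathbb Q$-factorial terminalization is a smooth model of $X(B')$.
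\end{proof}

Call $B$ \emph{good} if the smooth models of $X(B)$ are joined to the quintic. By \cite{ks}, any two reflexive four-polytopes are related by a chain of inclusions and lattice isomorphisms. So every admissible set with one part is good.

\section{Eliminating an equation}

From now on $r=2$. Let $L_i$ be the largest linear subspace in the cone spanned by the $i$-rays. It is orthogonal to $A_j$ for $j\neq i$, and $L_1\cap L_2=0$. Also $L_1+L_2\neq N_\R$. Otherwise $X(B)$ would dominate a product of two anticanonical hypersurfaces, of dimensions $(0,3)$ or $(1,2)$, and would be disconnected or irregular.

The moves (b) and (c) below are toric versions of the determinantal contractions of \cite{GH}.

\begin{lemma}\label{elim}
The set $B$ is good in each of the following cases.
\begin{enumerate}
\item[(a)] Some $\{F_j=0\}$ has a birational map to a projective toric variety whose inverse contracts no divisor. This holds if $B_j$ has one element.
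\item[(b)] There are $x_0\in B_1$ and $x\in B_2$ with $x+x_0\in L_1$.
\item[(c)] There are $x_0,x_1\in B_1$ and $x_2\in B_2$ which have sum zero and generate a saturated sublattice.
\item[(d)] $\dim L_1\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we identify one hypersurface birationally with a four-dimensional torus, so that Lemma \ref{tame} applies to the residue of $\omega$ and a set with one part. Theorem \ref{trans} then finishes the proof.

(a) The residue has no zeros on the toric variety, so its polar divisor is anticanonical.

(b) Here $F_2=xh+x_0g$. Substitute $x=-g$ and $x_0=h$ in $F_1$. The result is anticanonical for the nonzero images in $N/\Z x$ of the vectors $b\in B_1\setminus\{x_0\}$ and $b+x_0$, $b\in B_2\setminus\{x\}$.

(c) The equations are quadratic and linear in $x_0,x_1,x_2$. On $\{F_2=0\}$, completing the square turns the first into $y^2=\Delta$, where $\Delta$ is the determinant of the quadric bordered by the linear form. This is compatible with residues, since $d\xi/(a\xi^2+b\xi+c)=2dy/(y^2-b^2+4ac)$ for $y=2a\xi+b$. The new lattice is $N/\langle x_0,x_1\rangle\oplus\Z$. The new set consists of $(0,1)$ and the vectors $(\bar b,-1)$ with $\bar b\neq0$.

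(d) If $\dim L_1=4$, we may assume that $B_2$ has one element. If $\dim L_1=3$, then $f_2$ defines a curve $Y$ in the quotient torus, with residue form $\eta$. Choosing $P$ to be fibered over the quotient, $X$ maps onto the smooth completion of $Y$, which is therefore $\PP^1$.

Over each puncture choose a prime divisor of $X$, and let $b\in N$ record the orders of the monomials along it. Its log discrepancy is $1$ and is at least $\varphi(b)$, so $b$ is a ray. If the divisor has multiplicity $k$ in its fiber, then $\varphi_2(b)=k(1+\mathrm{ord}\,\eta)$. So either $b$ is a $1$-ray and $\eta$ has a simple pole, or $b$ is a $2$-ray, $k=1$ and $\mathrm{ord}\,\eta=0$. Thus $\eta=ds/s$ up to a constant.

At each puncture $s_0$ of the second kind, rescale the fiber coordinates by powers of $s-s_0$ so that they have order zero along the chosen divisor. Then $f_1$ becomes a Laurent polynomial in $s$ and the fiber coordinates. We use the rays in $L_1$ and the two vectors given by the divisors over $s=0,\infty$.
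\end{proof}

Suppose $L_i$ is a line. It is generated by two opposite rays, and $F_i$ is quadratic in the corresponding variables. Completing the square as in (c) replaces $N$ by $N/(N\cap L_i)\oplus\Z$. The last coordinate is $-1$ on the rest of $B_i$ and $0$ on the other part, and the two rays become $\pm y_i=(0,\pm1)$. The new threefold is joined to the old one. We call this \emph{normalizing} $L_i$.

After normalizing we may omit $-y_i$, and $y_i$ is then equivalent to the product of the other variables of $B_i$. We call $y_i$ \emph{auxiliary}, and the other variables \emph{ordinary}. Let $\mathcal C$ be the class of admissible sets reached from $B$ by inclusions and normalizations. If one member is good, then all are.

A \emph{root} is an equivalence $x\sim\prod_{b\in S}b$ with $x\in B$ and $S\subseteq B_j\setminus\{x\}$ for some $j$.

\begin{lemma}\label{root}
Given a root, adding $-x$ to $B_j$ gives an admissible set. If $x\notin B_j$, then $B$ is good.
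\end{lemma}

\begin{proof}
Let $a\in M$ be the exponent of $x^{-1}\prod_Sb$. Then $a$ and $-a$ both lie in $A$. Substitute $\prod_Sb$ for $x$ in every monomial. The resulting monomials, together with $\pm a$, positively span $M_\R$ and satisfy the inequalities imposed by $-x$. The last statement is Lemma \ref{elim}(b).
\end{proof}

\section{Circuits}

Let $\bar N=N/(N\cap(L_1+L_2))$ and $\kappa_i=\frac12\dim L_i$. A \emph{circuit} is a set $\Gamma$ of rays whose images in $\bar N$ are nonzero and satisfy a unique linear relation, with positive coefficients. We take the coefficients to be coprime integers $q_b$, the \emph{weights}. A circuit meets both parts. For if it lay in $B_1$, the $L_2$-component of its relation would have $\varphi=0$, and the circuit would lie in $L_1$.

Let $L$ be the span of $\Gamma$, $L_1$ and $L_2$. For $\lambda\geq0$ put
$$\ell(\lambda)=\fl{\lambda(B_1)+\kappa_1}+\fl{\lambda(B_2)+\kappa_2}.$$
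This is a variant of Landau's step function \cite{landau}.

\begin{lemma}\label{lift}
A point of $\bar N$ equal to $\sum\lambda_bb$ has a lift to $N$ with $\varphi_i\leq\fl{\lambda(B_i)+\kappa_i}$ for both $i$. A point of $N/(N\cap L)$ equal to $\sum\lambda_bb$ has a lift with $\varphi\leq\fl{\sum\lambda_b+\frac12(\dim L-1)}$.
\end{lemma}

\begin{proof}
For $k$ positive integers $q_b$, the function $\theta\mapsto\fl{c+\sum\{c_b+q_b\theta\}}$ has mean $c+(k-1)/2$. Given a relation $\sum q_bb=0$, the coefficients $c_b$ of a lattice point may be replaced by $\{c_b+q_b\theta\}$, and we may choose $\theta$ where the function is at most its mean. The space $L_i$ has a flag whose successive quotients are spanned by minimal positive relations, and induction on the flag gives the first statement. The second follows by averaging $\ell$ along $\Gamma$.
\end{proof}

The $\lambda\in(\R/\Z)^\Gamma$ with $\sum\lambda_bb\in\bar N$ form a compact group, whose identity component is the circle $\{tq\}$. Representing $\lambda$ in $[0,1)^\Gamma$ gives a \emph{box point} $\sum\lambda_bb$. It is zero only for $\lambda=tq$ with $0\leq t<1/\max q_b$. For general $\lambda$,
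\begin{equation}\label{sym}
\ell(\lambda)+\ell(-\lambda)=\dim L-1.
\end{equation}

\begin{lemma}\label{box}
Let $\Gamma$ have the fewest elements, and then the least lattice volume. Then no nonzero box point is the image of a ray, so $\ell\geq2$ at all of them. If $\dim L\leq4$, then $\Gamma$ generates a saturated sublattice of $\bar N$, and its weights are $1$ with at most one exception. An exceptional weight equals $2$, and occurs only if $\dim L=4$ and both terms of $\ell(tq)$ have their argument at an integer at $t=\frac12$.
\end{lemma}

\begin{proof}
Let $v$ be such an image, and let $j$ maximize $\lambda_j/q_j$. If $j$ is not unique, then $v$ lies in a smaller circuit. Otherwise, exchanging the $j$th element for $v$ multiplies the volume by $\lambda_j+q_j(1-\sum\lambda_b)/\sum q_b$, which is less than $1$.

If $\dim L\leq4$, then by (\ref{sym}) a general $\lambda$ and its negative cannot both give nonzero box points. So the group is connected and all $q_b\leq2$. If a weight is $2$, then $\ell$ jumps by at least $5-\dim L$ at $t=\frac12$. This jump is the number of terms with integral argument, minus the number of weights equal to $2$.
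\end{proof}

Suppose $L_i$ is a plane. A \emph{hole} is a class in $L_i/(N\cap L_i)$ with no representative $\sum\mu_bb$, where the $b$ are rays in $L_i$, $\mu_b\geq0$ and $\sum\mu_b<1$. If $\lambda(B_i)$ is an integer and the correction needed in $L_i$ is not a hole, then the first bound of Lemma \ref{lift} improves by one.

\begin{lemma}\label{holes}
The rays in a plane $L_i$ include those of a smooth fan. There are at most two holes, and a hole of order two is the only one.
\end{lemma}

\begin{proof}
As in Lemma \ref{box}, we find either the fan of $\PP^2$ or two rays $\pm x$. In the first case, a hole has coefficients equally spaced in $\R/\Z$, so it is one of two classes of order three. In the second, Lemma \ref{lift} gives rays $x',x''$ at heights $\pm1$ over $\R x$. Every class is then represented with two coefficients at most $\frac12$, and for a hole both equal $\frac12$.
\end{proof}

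The five reflexive triangles give $\PP^2$, $\PP(1,1,2)$, $\PP(1,2,3)$, $\PP^2/\Z_3$ and $\PP(1,1,2)/\Z_2$. The last has variables $u,u',u''$ with $u^2\sim u'^2$ and $u''\sim uu'$.

\begin{lemma}\label{free}
Let $L_1$ be a plane. Suppose $x\in B_1$ and three elements of $B_2$ positively span $N_\R/L_1$, that $x$ is primitive there, and that modulo $x$ the three form a reflexive triangle. Then $B$ is good, unless the triangle is that of $\PP(1,1,2)/\Z_2$ and $x\sim u^2$. In that case the three midpoints of pairs of $u,u',u''$ are lattice points modulo $L_1$.
\end{lemma}

\begin{proof}
The class group of these four variables is that of the triangle. By admissibility $x$ occurs in $F_2$. So its class has positive degree, and its difference from the anticanonical class is effective. In the five cases, every such class is that of a squarefree monomial, with the stated exception. Lemma \ref{root} applies.
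\end{proof}

\begin{prop}\label{planes}
If $L_1$ and $L_2$ are both planes, then $B$ is good.
\end{prop}

\begin{proof}
Here $\bar N=\Z$. Take $u\in B_1$ and $u'\in B_2$ with images $p$ and $-p'$, where $p\geq p'$ and $p+p'$ is minimal in $\mathcal C$. If $p=1$ then $u\sim u'$ is a root, so let $p\geq2$. The quotient of $N$ by $u$ and the two lattices $N\cap L_i$ maps to $L_2/(N\cap L_2)$. By minimality every nonzero element goes to a hole. So this group has order at most three. Hence $p\leq3$, and $N\cap(L_1+L_2)$ is the sum of the two lattices.

Modulo $L_2$, the rays $u,u'$ and $k\leq2$ adjacent rays of the smooth fan in $L_1$ satisfy a positive relation. Every nonzero box point of this relation has $\lambda(B_1)\geq1$, by Lemma \ref{lift} and minimality. If $k=2$, Lemma \ref{free} applies with the parts interchanged, and smoothness of the fan excludes its exception. Otherwise $u+u'$, $u+x+u'$ or $u+x+2u'$ lies in $L_2$, for a ray $x\in L_1$. In the last two cases $\langle A_1,x\rangle\leq1$, so $-x$ is a ray. Let $x',x''$ be as in Lemma \ref{holes}.

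If $u+x+2u'\in L_2$, then $p'=1$ and $x'\sim x''$. For the monomials used in the proof of Lemma \ref{root}, $v=u-x'$ is a $1$-ray. From $v+x'+x+2u'\in L_2$ we get the root $u'\sim xx'$.

In the other cases $p=p'$, and we may argue in the same way with the parts interchanged. We are left with $u+u'+\xi_1+\xi_2=0$, where $\xi_i$ is zero or a ray in $L_i$. If one of them is zero, use Lemma \ref{elim}(b) or (c).

Otherwise $p=2$. Complete the squares along both lines $\R\xi_i$, and let $z',z''\in L_2$ be the analogues of $x',x''$. Then $y_1\sim ux'x''$ and $y_2\sim u'z'z''$. By the description of the holes, $N$ is generated by these rays and $v=\frac12(u+x'+z'+y_2)$. The monomials $y_1^2$, $u'^2x'^4$, $u'^2x''^4$ of $F_1$ and $y_2^2$, $u^2z'^4$, $u^2z''^4$ of $F_2$ positively span $M_\R$. For them $v$ is a ray with image $1$, contrary to minimality.
\end{proof}

Now suppose that $\mathcal C$ is not good. Choose $B\in\mathcal C$, containing all its rays, so that $B$ generates $N$ if this is possible. Subject to that, let $\dim L_1+\dim L_2$ be maximal. Subject to that, let $\Gamma$ be minimal as in Lemma \ref{box}. We normalize each $L_i$ which is a line. This preserves all these conditions.

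By Lemma \ref{elim} and Proposition \ref{planes}, $\dim L\geq3$, each $\dim L_i\leq2$, and at most one $L_i$ is a plane. If $\dim L=3$, neither is a plane. It remains to rule out $\dim L=5$, $4$ and $3$.

\section{Five dimensional case}

Here $\Gamma$ spans $\bar N$. Its elements and the auxiliary variables have classes in $\Z\oplus G$, with $G$ finite. Let $D_i$ be the class of the product of those in $B_i$. Since $\fl{c+\frac12}=\fl{c+\{c\}}$, an auxiliary variable accounts exactly for the shift $\kappa_i=\frac12$ in $\ell$.

Suppose $L_1$ is a plane. If $B_1$ has one variable and $B_2$ has three, Lemma \ref{free} applies. Its exception would give three holes, by Lemma \ref{box}.

Otherwise there are variables $a,b\in B_1$ and $c,d\in B_2$. If $\lambda\neq0$ and $\lambda_a=0$, then $\ell(\pm\lambda)\geq2$ forces $\lambda_c+\lambda_d=1$. So $D_2$ is a multiple of the class of $a$, and likewise of $b$, while $D_1$ is a multiple of those of $c$ and $d$. If the $D_i$ have different degrees, the smaller one is the class of a variable of the other part, which is a root. If not, then $a^2\sim b^2\sim cd$ and $c^2\sim d^2\sim ab$.

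If $a\not\sim b$, the element with $\lambda_c=0$ and $\lambda_a=\frac14$ and its multiples give three holes. So $a\sim b$ and $c\sim d$. Then either there is a root across the parts, or a linear change of variables gives $F_2=ab+cd$. In the latter case Lemma \ref{elim}(a) applies.

Now suppose there is no plane, so there are six variables. Consider the Hilbert series of the complete intersection, graded by $\Z\oplus G$. The jumps of $\ell$ record its zeros and poles.

By Lemma \ref{box} and (\ref{sym}), $\ell$ increases from $0$ to $4$ on the identity component. So the $\Z$-graded series is $\Phi(t)/(1-t)^4$, where $\Phi$ is a product of cyclotomic polynomials of total degree four with $\Phi(1)\neq0$. There are fourteen of these, familiar from \cite{dm}. They are the series of the weighted complete intersections of degrees $(5)$, $(6)$, $(8)$, $(10)$, $(2,2,3)$, $(2,2,2,2)$, and
$$\begin{array}{llll}
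(2,4;1^6),&(3,3;1^6),&(3,4;1^5,2),&(2,6;1^5,3),\\
(4,4;1^4,2^2),&(4,6;1^3,2^2,3),&(6,6;1^2,2^2,3^2),&(2,12;1^4,4,6),
\end{array}$$
where the weights follow the degrees.

On the other components $\ell=2$, so the series twisted by any nontrivial character of $G$ is $1$. Thus $\Phi$ and $G$ determine the whole series, and $\Phi\equiv(1-t)^4$ mod $|G|$. No variable has class $D_i$, by Lemmas \ref{elim}(a) and \ref{root}. So the series determines the classes of all variables and equations.

If $G=0$ we are in one of the eight displayed cases. In each, every partition of the weights with the given sums has a weight in one part equal to a sum of weights in the other. This is a root.

If $G\neq0$, the congruence allows only $(5)$, $(8)$, $(2,4)$, $(3,3)$, $(4,4)$ and $(2,2,2,2)$, with $|G|$ dividing $5,2,2,3,4$ and $8$ respectively. Exactly four of the resulting series have six variables and two equations. With subscripts denoting components in $G$, they are:
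$$\begin{array}{c|l|l}
G&\hbox{variables}&\hbox{equations}\\ \hline
\Z_3&1_0,1_0,1_1,1_1,1_2,1_2&3_0,3_0\\
\Z_2&1_0,1_0,1_1,1_1,2_1,2_1&4_0,4_0\\
\Z_4&1_0,1_1,1_2,1_3,2_1,2_3&4_0,4_2\\
\Z_2&1_0,1_0,1_1,1_1,2_1,4_1&2_0,8_0
\end{array}$$
In the first three, every partition has a root across the parts. In the last, the quadric becomes $ab+cd$ as above. So $\dim L\neq5$.

\section{Fibered cases}

Now $X$ is fibered over a toric curve or surface with lattice $N/(N\cap L)$. Choose rays whose images form a minimal positively spanning set there, with convex hull of least volume. We add this to the minimality conditions on $B$. These rays are the \emph{base variables}, and $S_i$ denotes the set of those in $B_i$.

The elements of $\Gamma$ and the auxiliary variables are the \emph{fiber variables}. Each has a weight $\mu_x$. Let $e_i$ be the sum of the weights in $B_i$. Fixing a fiber variable of weight one as origin, each fiber variable has a class $t_x$ in the class group of the base. Let $D_i$ be the class of the product of the base and fiber variables in $B_i$.

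We will check that these variables, together with the rays in $L_1+L_2$, generate $N$ whenever $B$ does. Then \emph{there are no roots}, except roots within one part that involve its auxiliary variable. Indeed, any other root would make $B$ good or enlarge some $L_i$. This remains true if we omit variables without losing generation or positive spanning.

Suppose a lattice point $v$ of the base lies on the boundary of the convex hull and is not the image of a ray. It determines a singular fixed point $O$ of the base and a character $\chi$ of its class group. We call $O$ \emph{tight}. The lifts of $v$ have coefficients $\{\chi(t_x)+\mu_x\theta\}$ on the fiber variables, for $\theta\in\R/\Z$.

As $\theta$ increases, $\ell$ has a downward jump when one of these coefficients vanishes, and an upward jump when $\chi(D_i)+e_i\theta\in\Z$. Its mean is $2$ and it is at least $2$. So \emph{the jumps of the variables and those of the equations cancel}. A \emph{position} is the set of variables which jump at one value of $\theta$.

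If the base has Picard rank one, call $\deg t_x/\mu_x$ and $\deg D_i/e_i$ \emph{slopes}. Move the coefficients of $v$ slightly along the relation of the base. This does not change $v$, and moves each jump at a speed equal to its slope. Since $\ell$ remains at least $2$, each jump of a variable is \emph{matched} with a coincident jump of an equation of at least the same slope. Call the difference of slopes the \emph{slack}. The slacks add up to the sum of the weights of the base.

The next lemma degenerates $X$ so that it passes through an orbifold point, as in the hyperconifold transitions of Davies \cite{davies}. Assume there is no plane, and omit the rays $-y_i$. A \emph{corner} of $(x,O)$ is a monomial of $F_1$ or $F_2$ involving only the fiber variable $x$ and the base variables which do not vanish at $O$.

\begin{lemma}\label{corner}
If the monomials other than the corners of $(x,O)$ positively span $M_\R$, then a lift of $v$ can be added to the set of variables, and the result is admissible.
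\end{lemma}

\begin{proof}
Take the lift at a jump of $x$, and let its position have $k$ elements. Add to it the other $k-1$ of them. This raises the bound (\ref{floor}) from $2$ to $k+1$. In each of the $k$ equations that jump there, every remaining monomial has positive integral weight. So the bound drops by $k$.
\end{proof}

When we apply this, the base variables will generate a sublattice of prime index not containing $v$, and no member of $\mathcal C$ will generate its lattice. So it will give a contradiction.

\subsection{Four dimensional case}

Let the base variables $u,u'$ have images $p,-p'$ in $\Z$. By Lemma \ref{lift}, a ray with image $k\geq3$ gives one with image $1$. So $p,p'\leq2$, and they are not both $1$ since $u\not\sim u'$. The base is either $\PP(1,2)$, with $u'\sim u^2$, or $\PP^1/\Z_2$, with $u^2\sim u'^2$. In the second case all rays have even image, so $B$ does not generate $N$. The point $u=0$ is tight, as is $u'=0$ in the second case. The total slack is $3$ or $2$ respectively.

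If only one ordinary fiber variable has the least slope, and its weight is one, it may be omitted. Another ordinary variable of weight one whose degree exceeds it by $\deg u$ or $\deg u'$ then becomes equivalent to a base variable. We refer to this as a \emph{small difference}.

{\bf There is no plane.} There are five fiber variables. Those of weight one jump in $\frac12\Z$. So no equation has $e_i=3$ or $6$, and one with $e_i=4$ needs a variable of weight two. By Lemma \ref{box}, the equations are a quadric of slope $m$ and a quartic of slope $n$. The quadric is matched with two variables $a,a'$ of weight one. The quartic is matched with two more, $b,b'$, and twice with a variable $z$ of weight two. We name them so that $\{a,b\}$ and $\{a',b'\}$ are positions.

Over $\PP(1,2)$, the degrees of $a,a'$ have opposite parity, as do those of $b,b'$. So the quadric has slack $1$, the quartic has slack $2$, and both pairs have consecutive degrees. The slope of $z$ is not the least. We get two equivalent variables or a small difference, unless the second lowest variable is an auxiliary $y\sim xu$, with $x$ the lowest. In that case, omitting $x$ gives the root $u'\sim yu$.

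Over $\PP^1/\Z_2$, all classes $D_i$ are even. Suppose a convex combination of monomials of each equation is given, not involving $u$, with total exponent one in each fiber variable. Subtracting $\Pi_1\Pi_2$ gives a vector of $L^\perp$ which is $-1$ on $u$. The matched monomials at $u'=0$ give the opposite vector. If the corners of $x$ at $u=0$ are divisible by $u'^2$, they differ from other monomials by elements of $L^\perp$. So Lemma \ref{corner} applies if, in addition, some such combination avoids them.

The combination $\frac12(a^2+a'^2)+zbb'$ shows that $z$ has no slack, and that $b$ or $b'$ can have slack only if its degree is $m$. (We suppress the powers of $u'$.) The combination
$$\tfrac12(ab+a'^2)+\tfrac12(zab'+zbb')$$
shows that we cannot have $\deg a<\min(m,n)$ and $\deg a+\deg b\leq2m$.

Suppose $b$ or $b'$ has slack, so $m<n$. If $a$ had slack too, then $n\leq m+1$, which was just excluded. The same goes for $a'$. So three variables have degree $m$, and two of them are equivalent. The part of the quadric must then consist of one variable and its auxiliary. This variable has least slope, so the relation of the base lifts to a circuit inside the other part. This is impossible.

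So the quartic has no slack, and we may assume $\deg a<m$ and $\deg a\leq\deg a'$. By admissibility the quartic involves $a$ or $a'$, so $\deg a\leq n$. Equality would give two equivalent ordinary variables. Hence $n>m$.

The quadric then has weighted degree at most one in $b,b',z$, so $a+a'=-(b+b'+2z)$ is a ray. If $a$ and $a'$ are ordinary, this gives a smaller circuit. Otherwise $a'\sim auu'$ is auxiliary, and the quadric contains $ab$ or $ab'$. So $n\leq m+2$, and one of $b,b'$ is equivalent to $a'u$ or $a'uu'$. This is a root.

{\bf $L_1$ is a plane.} If $\Gamma$ has a weight $2$, then $e_1=2$. Its box point at $t=\frac12$ gives a hole of order two. The two jumps of the first equation over $u=0$ give holes which differ by that one, contrary to Lemma \ref{holes}. So there are three fiber variables, all of weight one, and $\{e_1,e_2\}=\{1,2\}$.

Let $D$ be the class of the equation with $e_i=1$, and let $x_0$ be the fiber variable in its part. We claim that it can be matched with a variable $x_*$ such that $D-t_{x_*}$ is $0$ or the class of $u^2$. Over $\PP(1,2)$ this is clear by parity. Over $\PP^1/\Z_2$, cancellation at both tight points shows that some variable is congruent to $D$ modulo even classes. If no such variable is matched with $D$ at either point, then the other two both have degree $\deg D-1$. The congruent variable then has degree $\deg D$ or $\deg D-2$, and we can change the matching.

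Let $e_2=1$. Then $D\neq t_{x_*}$, by Lemmas \ref{elim}(a) and \ref{root}. Over $\PP^1/\Z_2$ we have $x_*\neq x_0$, as $uu'\not\sim u^2$. The other two variables have the same degree, and one of them is equivalent to $x_*\prod S_1$. Over $\PP(1,2)$ the other two have consecutive degrees. If $x_*=x_0$, then they lie in $B_1$ with $u$, which gives a root. If not, there are equivalent variables or a small difference.

Let $e_1=1$ and $S_1\neq\emptyset$. Again $D\neq t_{x_*}$. Over $\PP^1/\Z_2$, either $|S_1|=1$ and there is a small difference, or all three degrees are equal and $\{u,u'\}$ is a circuit in $B_1$. Over $\PP(1,2)$ we get a root as before, except when $S_1=\{u'\}$, $B_2=\{x,u,y\}$ with $y$ auxiliary, and $k=\deg x-\deg x_0\geq3$.

In this case omit $x_0$, so that $u,u',x,y$ have degrees $1,2,k,k+1$. Replace $u^2$ by $u'$ wherever possible, keeping also the monomial $u^2\Pi_1/u'$. The monomials still positively span, and for them $v=u'+x+y$ is a $1$-ray. Exchanging $u'$ for $v$ lowers $k$ by two. Eventually $k\leq2$ and there is a root.

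Finally let $e_1=1$ and $S_1=\emptyset$. Then $F_2$ is matched with its own variables $x,y$, where $\deg x\leq\deg y$. Their degrees differ by $1$ or $3$ over $\PP(1,2)$, and by $0$ or $2$ over $\PP^1/\Z_2$. We have $\deg x_0>\deg x$, since otherwise $B_2$ contains a circuit. Also $x_0$ occurs in $F_2$. So $x_0$ is equivalent to $x$ or $y$ times a squarefree monomial in $u,u'$, with one exception. This is the base $\PP^1/\Z_2$ with $y\sim xuu'$ and $x_0\sim xu^2$.

Here, after completing squares,
$$F_2=y^2-x_0^2-x^2g(u,u')g(-u,u')$$
for a quadratic form $g$. The hypersurface $\{F_2=0\}$ is the quotient by $(u,y)\mapsto(-u,-y)$ of a toric bundle over this conic bundle. The conic bundle has a birational morphism to $\PP^1\times\PP^1$, given by $(u:u')$ and $\tau=(y-x_0)/xg(u,u')$. The involution sends $\tau$ to $-1/\tau$, so it is diagonalizable. Push forward the linearized line bundles that define the toric bundle. The quotient of the resulting bundle is a toric variety, and Lemma \ref{elim}(a) applies. So $\dim L\neq4$.

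\subsection{Three dimensional case}

Here $X$ is a genus one fibration. The fiber is cut out by a cubic and a linear form, by a quartic (with an auxiliary variable of weight two) and a linear form, or by two quadrics. We take $F_2$ to be the linear form when there is one.

By Lemma \ref{lift}, every nonzero interior lattice point of the base polygon is the image of a ray. Such a point gives a smaller polygon, unless the polygon is a triangle and the point is a negative multiple of a vertex $x$. In that case let the other vertices $u,u'$ be at heights $p\geq p'$ over $\R x$. If $p=1$, they are equivalent. If $p\geq2$, the slice at height one has length greater than one. It contains an interior lattice point, which must be $-u'$, and then $\pm x,\pm u'$ span a smaller polygon.

So the polygon is reflexive and has no equivalent vertices. The base is
$$\PP(1,2,3),\qquad\PP^2/\Z_3,\qquad\PP(1,1,2)/\Z_2\qquad\hbox{or}\qquad(\PP^1\times\PP^1)/\Z_2 .$$
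Every singular point is tight, since each nonprimitive edge has a lattice point that would give a smaller polygon. In the last three cases this holds for every boundary point outside the lattice generated by the vertices, and we use these points.

Cancellation of jumps at a point of order three requires a cubic, and at a point of order two it forbids one. This excludes $\PP(1,2,3)$.

Consider a position at a tight point $O$. Each equation which jumps there has a monomial involving only that position and the base variables not vanishing at $O$. Each variable of the position has a corner. Otherwise the proof of Lemma \ref{corner} would make a lift of $v$ a ray.

A position has at most two variables. So we can give these monomials total weight $1/e_i$ in each equation and each position, in such a way that every fiber variable has total exponent one. This gives a vector $s_O\in L^\perp$ in the cone of $A$, equal to $-1$ on the two base variables vanishing at $O$. It satisfies $\varphi\geq-s_O$. So all rays map into the polygon, and $B$ does not generate $N$.

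We will use the following twice.

{\bf Claim.} If $F_2$ is linear, it is impossible that all ordinary fiber variables except one, $x_*$, have degree equal to the slope $m$ of $F_1$.

These variables are inequivalent, so they represent all classes of degree $m$. If $x_*\in B_1$, one of them is equivalent to $x_*\prod S_1$. If $x_*\in B_2$, then $S_2$ contains all the base variables. By admissibility $F_1$ involves $x_*$, and $F_2$ involves another fiber variable. So $m-\deg x_*$ is the degree of a subset of $S_2$, and again there is a root.

{\bf The base $\PP^2/\Z_3$.} Apply the Fourier transform on $\Z_3$ to the cancellation at the three tight points. It shows that some $t_{x_*}$ is congruent to $D_2$ modulo three, and that the other three variables have degrees congruent to each other.

If these degrees are congruent to $\deg D_2$, choose $x_*$ to be matched with $F_2$. Its slack is nonzero, hence $3$, and the claim applies. Otherwise each of the three is alone in its position at some point, so has degree at most $m$. Then $\deg D_2-\deg x_*\leq3$. Equality is excluded by the claim, and the value $0$ gives a root. So $\deg x_*\geq\deg D_2+3$. Then $x_*$ is always matched with the cubic, and each of the other three is matched with $F_2$ at some point. Each of them has degree at most $m-3$, and the total slack exceeds $3$.

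For the two remaining bases, let $\epsilon$ be the nonzero torsion class. Let $u,u',w,w'$ be the variables of $(\PP^1\times\PP^1)/\Z_2$. There degrees lie in $\Z^2$ and are compared componentwise. Below, $O$ is always a tight point of order two. A corner of a quadric or quartic which involves a base variable is divisible by its square. Replacing that square by the equivalent one gives another monomial, differing from it by an element of $L^\perp$. So Lemma \ref{corner} applies to such corners if the cone of the other monomials contains $L^\perp$.

{\bf A quartic and a linear form.} At $O$, one variable $x$ of weight one is alone in its position. Suppose its corner involves a base variable. It has coefficient at most $\frac14$ in each $s_{O'}$, so the replacement changes a value $-1$ to at most $-\frac12$. The modified vectors still positively span $L^\perp$, and Lemma \ref{corner} applies.

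So $x$ has degree $m$, and we take it as origin. By the claim, the same variable is alone at every $O$. Hence $D_2$ and the classes of the other two ordinary variables are congruent to $\epsilon$ modulo even classes. If $x\in B_1$, then $\prod S_2$ has even class, so $S_2$ contains all base variables and the claim applies. So $x\in B_2$, and we may assume $S_2=\{u,u'\}$, or $S_2=\{u''\}$ on $\PP(1,1,2)/\Z_2$. On that base $u''\sim uu'$ is a root in either case.

On the other base, the two variables have even degrees with sum $(0,-2)$. Both occur in $F_2$, since otherwise the sum of the two fiber variables in $F_2$ is a $1$-ray and $B_1$ contains a circuit. Neither has class $D_2$, and by the claim neither has degree zero. So their degrees are $(2,-2)$ and $(-2,0)$. The first, together with the auxiliary variable, occurs in $F_1$ with total degree at most two. So its negative is the image of a ray, which gives a smaller circuit.

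{\bf Two quadrics.} Let the slopes be $m_1,m_2$. At $O$ there are two positions, each with two variables. Say that a position \emph{fits} $F_i$ if the sum of its two degrees is at most $2m_i$. We first choose $O$ so that each $F_i$ is fitted by some position.

If $\chi(\prod S_1)=0$ at some $O$, then the positions there are the parts, and we are done. Otherwise, as above, we may assume that the base is $(\PP^1\times\PP^1)/\Z_2$ and that the $S_i$ are $\{u,u'\}$ and $\{w,w'\}$. Suppose both parts have auxiliary variables, and the two ordinary variables share a position at some $O$. By admissibility this position fits both equations, and we are done. In the remaining cases take any $O$.

Suppose that no position fits $F_2$, and say $S_2=\{u,u'\}$. Then the positions are $\{a,b\}$ and $\{a',b'\}$, where $a,a'$ have degree at most $m_2$, while $b,b'$ have degree at most $m_1$ but not at most $m_2$.

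The total slack is $(2,2)$, so the degrees of $b$ and $b'$ differ by at most two in each component. If $F_2$ contained $bb'$, this would force $\deg bb'=2m_2$. That is impossible, because $bb'$ has the wrong character. So $F_2$ has degree one in $b,b'$, and $a+a'$ is a ray.

This gives a smaller circuit unless, say, $a\sim a'uu'$ is auxiliary. Then $F_2$ contains $a'b$ but not $a'b'$, so $b'\sim bww'$. This is a root unless $b'$ is auxiliary. In that case $a'$ and $b$ never share a position, so their degrees are congruent modulo two. Since $F_2$ contains $a'b$ but not $a'b'$, their $w$-degrees are equal. So $\{w,w'\}$ is a circuit in $B_1$, which is impossible.

Thus each equation is fitted. Either the two positions fit different equations, or one fits both and the other fits neither. In the first case $s_O$ can be formed from the two products, and we call all four variables \emph{free}. In the second it can be formed without the squares of the position which fits both, and we call those two variables free. The second case occurs only if $m_1$ and $m_2$ are incomparable.

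Suppose a free variable $x$ has degree different from $m_1$ and $m_2$. Its corners involve base variables, and they are not needed for $s_O$. Over $\PP(1,1,2)/\Z_2$ they do not occur in the other $s_{O'}$. Over $(\PP^1\times\PP^1)/\Z_2$, write the four vectors as $(\pm1,\pm1)$, with $s_O=(-1,-1)$. The corners have total coefficient at most $\frac12$ in the two adjacent vectors. After replacement these become $(1,c)$ and $(c',1)$ with $c,c'\leq0$. In both cases $L^\perp$ is still positively spanned, and Lemma \ref{corner} applies.

So every free variable has degree $m_1$ or $m_2$. In the second case this is impossible for a position which fits both equations. In the first, the total slack is positive, so at least three variables have the smaller of the two degrees, say $m_2$. Two of them are equivalent, so $B_2$ consists of one variable of least degree and its auxiliary. Then a relation of the base lifts to a circuit in $B_1$.

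This final contradiction shows that $\dim L\neq3$. So $\mathcal C$ is good, and Theorem \ref{main} is proved. \qed

\begin{rmk}
Lemma \ref{tame}, Lemma \ref{root} and the averaging in Lemma \ref{lift} extend to any number of equations. The assumption $r=2$ is used in the proof of Proposition \ref{smooth}, and to keep the list of fibers and bases short. With three equations the base of a genus one fibration can itself be a complete intersection, and the argument above does not cover this.
\end{rmk}

\end{document}
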